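# Mapping spaces from projective spaces of $A_n$-spaces and truncated $E_k$-spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Spaces are compactly generated and weak Hausdorff. Monoids and the $E_{k,n}$-spaces below are well-pointed. A map is *$r$-connected* if all its homotopy fibres are $(r-1)$-connected; this is no condition if $r<0$.

### Previous results

Let $G$ be a topological monoid of CW type and $G'$ a grouplike topological monoid. Refining work of Sugawara, Stasheff and Fuchs, Tsutaya [T1, Theorem 6.1] proved that the space of $A_n$-maps satisfies

$$\mathcal A_n(G,G')\simeq \mathrm{Map}_*(B_nG,BG'). \tag{1}$$

He asked whether this holds when $G$ is an $A_n$-space and $G'$ is an $A_\infty$-space [T1, Remark 6.6]. His later paper [T2] studies spaces of $A_n$-maps from $A_n$-spaces to monoids, but still quotes (1) for monoids. For $A_n$-spaces, the best results I know are those of Iwase–Mimura [IM]; see also [HKT, §2]. They use projective spaces to decide whether an $A_n$-form on a map exists, but do not describe the space of such forms.

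For $k$-fold loop spaces, the analogue of (1) is the loop–suspension adjunction when $n=1$, and belongs to the recognition principle [BV, Ma] when $n=\infty$. Salvatore [Sa] constructed the $k$-fold classifying space as a labelled configuration space, filtered by the number of points. Ayala–Francis [AF] computed the layers of such filtrations. Barkan [Ba] proved that, in a complete $(n,1)$-category, $E_k$-monoids are determined by their operations of arity at most $n+2$.

### New results

Fix an integer $k\ge1$. An *$E_{k,n}$-space* is a space with the operations of the Fulton–MacPherson $E_k$-operad in arities at most $n$. An *$E_k$-space* is an $E_{k,\infty}$-space.

An $E_{k,n}$-space $X$ has projective spaces $\Sigma^kX=B_1X\subset\dots\subset B_nX$, and we write $B=B_\infty$. Let $\mathcal A_n(X,Y)$ be the space of maps preserving the operations up to coherent homotopy through arity $n$. Definitions are in §2. For $k=1$ the objects are Stasheff's $A_n$-spaces and their projective spaces.

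**Theorem A.** Let $1\le n\le\infty$. Let $X$ be an $E_{k,n}$-space of CW type and $Y$ a grouplike $E_k$-space. Then the natural map
$$\mathcal A_n(X,Y)\longrightarrow \mathrm{Map}_*(B_nX,BY)$$
is a weak equivalence.

The case $k=1$ answers Tsutaya's question, and it contains (1) by Proposition 6. The next two theorems allow targets that have no classifying space. For $k=1$, let $\pi:\mathcal E_{n-1}X\to B_{n-1}X$ be Stasheff's projection with fibre $X$.

**Theorem B.** Let $k=1$ and $2\le n<\infty$. Let $X,Y$ be $A_n$-spaces, with $X$ of CW type. Suppose all left translations of $Y$ are weak equivalences, as happens when $Y$ is path-connected. Then
$$\begin{array}{ccc}
\mathcal A_n(X,Y)&\longrightarrow&\mathrm{Map}_*(\mathcal E_{n-1}X,\mathcal E_{n-1}Y)\\
\downarrow&&\downarrow\\
\mathcal A_{n-1}(X,Y)&\longrightarrow&\mathrm{Map}_*(\mathcal E_{n-1}X,B_{n-1}Y)
\end{array}$$
is a homotopy pullback. The bottom map is $f\mapsto B_{n-1}f\circ\pi$.

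**Theorem C.** Let $1\le n\le m<\infty$ and $c\ge1$. Let $Y$ be a $(c-1)$-connected $E_{k,m}$-space, and put $r=(m+1)(c+1)-3$.

1. The map $Y\to\Omega^kB_mY$ is $r$-connected.
2. If $X$ is an $E_{k,n}$-space homotopy equivalent to a CW complex of dimension at most $d$, then $\mathcal A_n(X,Y)\to\mathrm{Map}_*(B_nX,B_mY)$ is $(r+k-n(k+d))$-connected.

Both bounds are attained for $k=1$, $X=Y=S^1$ and all $n\le m$.

Tsutaya used (1) to extend an evaluation fibre sequence by one step. He conjectured that $\mathrm{Map}(B_nG,BG;\iota_n)$, the component of the inclusion, has no delooping when $G$ is a nonabelian compact connected Lie group and $1\le n<\infty$ [T1, Conjecture 7.8]. He noted the case $G=SU(2)$, $n=1$. Since $B_nG$ has the homotopy type of a finite complex, the following theorem proves the conjecture.

**Theorem D.** Let $G$ be a nonabelian compact connected Lie group and $K$ a finite connected CW complex. No component of $\mathrm{Map}(K,BG)$ is weakly equivalent to an H-space.

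To my knowledge these theorems are new, apart from the cases mentioned above and the case $m=1$ of Theorem C, which is Freudenthal's theorem.

Induced maps are actually defined on natural thickenings $\tilde B_nX\simeq B_nX$ and $\tilde{\mathcal E}_{n-1}X\simeq\mathcal E_{n-1}X$. The statements suppress these equivalences. The main geometric step is Proposition 3.

## 2. Definitions and tools

### 2.1 Configurations

For a finite set $S$ with $|S|\ge2$, let $F^\circ(S)$ be the space of injections $S\to\mathbb R^k$ modulo translations and positive dilations. Let $F(S)$ be its Fulton–MacPherson compactification, and put $F(S)=*$ for $|S|\le1$. We use the following standard facts [Sa, §§2–3; LV, Chapter 5].

* $F$ is an $E_k$-operad of compact semialgebraic sets with free symmetric group actions. Given $\phi:S\to R$ with fibres $S_r$, an element $a\in F(R)$ and $b=(b_r)\in\prod F(S_r)$, we write $a\circ b\in F(S)$ for the composite. When $\phi$ is injective, this forgets points.
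* Each $a\in F(S)$ is uniquely a composite of elements of the spaces $F^\circ(q)$, $q\ge2$, along a rooted tree with leaves $S$. The sets of leaves above its vertices are the *clusters* of $a$. If $|S|\geq 2$, then $S$ is a cluster. After forgetting points, the clusters are the traces of the old ones that still have at least two elements.
* For $A\subset S$ with $|A|\ge2$, composition embeds $F(S/A)\times F(A)$ as the closed set on which $A$ is a cluster.
* For $|S|\ge 2$, choosing the representative with barycentre $0$ and Euclidean norm $1$ extends to a continuous semialgebraic map $F(S)\to(\mathbb R^k)^S$, $a\mapsto\bar a$. We have $\bar a_i=\bar a_j$ for $i\ne j$ exactly when $i,j$ lie in a proper cluster.

An *$E_{k,n}$-space* is a pointed space $X$ with maps $F(S)\times X^S\to X$, $(a,x)\mapsto a(x)$, for $|S|\le n$. They give the basepoint for $S=\emptyset$ and the identity for $|S|=1$. They satisfy
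$$(a\circ b)(x)=a(bx),\qquad\text{where } bx=(b_r(x|_{S_r}))_{r\in R},$$
whenever $|S|,|R|\le n$. For $k=1$, $F(m)$ consists of $m!$ associahedra, and this is Stasheff's definition.

Let $I=[-1,1]^k$. Put $W(S)=I^S$ for $|S|\le1$, and otherwise
$$W(S)=\{(z,a)\in I^S\times F(S): z_i=\xi+\lambda\bar a_i\ \text{ for some }\xi\in\mathbb R^k,\ \lambda\ge0\}.$$
This is the closure of the space of configurations of distinct interior points of $I$. The *clusters* of $w=(z,a)$ are the clusters of $a$ on which $z$ is constant. They include all proper clusters of $a$. Put $w\circ b=(z\phi,a\circ b)$.

### 2.2 Heights and coherent maps

The following is a version of the Boardman–Vogt resolution by trees with heights; compare [BV, Du].

A *height function* on $S$ is a symmetric map $t:S\times S\to[0,1]$ with $t_{ii}=0$ and $t_{ij}\le\max(t_{il},t_{lj})$.

* Its *balls* are the classes with at least two elements of the equivalence relations $t_{ij}\le s$, for $0\le s<1$.
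* Its *blocks* are the classes of the relation $t_{ij}<1$.
* It is *degenerate* if $t_{ij}=0$ for some $i\ne j$.

Let $J(S)$ be the space of pairs $(a,t)$, with $a\in F(S)$, such that every ball of $t$ is a cluster of $a$. Define $V(S)$ in the same way from pairs $(w,t)$ with $w\in W(S)$. Being a ball is an open condition and being a cluster is a closed one, so these are compact semialgebraic sets. Let $J_n(S)$ and $V_n(S)$ be the closed subsets where all blocks have at most $n$ elements.

There are two operations.

* For $v=(w,t)$ in $V(R)$ or $J(R)$, put $v\circ b=(w\circ b,\phi^*t)$.
* For $w$ in $W(R)$ or $F(R)$ and $u_r=(a_r,t_r)\in J(S_r)$, put $w*u=(w\circ(a_r),t)$. Here $t=t_r$ on $S_r$, and $t=1$ between different sets $S_r$.

These operations are associative and commute with each other, because operad composition is associative. Splitting into blocks writes each $v$ uniquely as $w*u$ with each $u_r$ a single block.

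For $E_{k,n}$-spaces $X,Y$, let $\mathcal A_n(X,Y)$ be the space of families $f:J(S)\times X^S\to Y$, $|S|\le n$, which take the value $*$ for $S=\emptyset$ and satisfy
$$f(v\circ b;x)=f(v;bx), \tag{M1}$$
$$f(a*u;x)=a\big((f(u_r;x|_{S_r}))_r\big) \tag{M2}$$
in arities at most $n$.

For $k=1$ the components of $J(m)$ are our model of the multiplihedra: a point, an interval, a hexagon, and so on. Then (M1) and (M2) are the usual boundary and unit conditions for an $A_n$-map.

### 2.3 Projective spaces

Let $X$ be an $E_{k,n}$-space. For $P=W$, $V_n$ or $J_n$, form the quotient of $\coprod_{|S|\le m}P(S)\times X^S$ by these relations:

* **(R1)** $(v\circ b;x)\sim(v;bx)$, whenever both $v$ and $v\circ b$ occur.
* **(R2)** A point with $z_i\in\partial I$ may be deleted. This relation is absent for $J_n$.

Call the quotients $B_mX$ (for $m\le n$), $C_n^mX$ and $U_n^mX$ respectively. The last two are defined for all $m\le\infty$, since each $S_r$ in (R1) lies in a block and so has at most $n$ elements.

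The spaces $B_mX$ are the filtration stages of Salvatore's construction, which is Stasheff's when $k=1$ [Sa, Proposition 5.11]. Put $\tilde B_nX=C_n^nX$. Forgetting heights gives a map $p:\tilde B_nX\to B_nX$.

If $Y$ is an $E_{k,m}$-space with $m\ge n$, each $f\in\mathcal A_n(X,Y)$ induces
$$f_*:C_n^mX\to B_mY,\qquad [w*u;x]\mapsto[w;(f(u_r;x|_{S_r}))_r]. \tag{2}$$
To see that this is well defined, consider the partitions of $S$ into parts of size at most $n$. The corresponding sets $\{w*u\}$ form a finite closed cover of $V_n(S)$. By (M2), the formula on each of them agrees with the formula for the partition into blocks. It respects (R1) by (M1), and it respects (R2) because all points of a block have the same position. Formula (2) is also continuous in $f$.

### 2.4 Standard tools

**(T1)** A continuous semialgebraic map of compact semialgebraic sets with contractible fibres is a homotopy equivalence. This follows from Smale's Vietoris theorem [Sm], since the spaces and all fibres are finite polyhedra.

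**(T2)** Let $(P,P')$ be a closed pair of locally compact semialgebraic sets with a free semialgebraic $\Sigma_m$-action. Let $T_mX\subset X^m$ be the fat wedge, and put
$$(P,P')\langle X\rangle=(P\times X^m,\ P'\times X^m\cup P\times T_mX)/\Sigma_m .$$
Here $(P,P')$ is a free $\Sigma_m$-CW pair and $(X^m,T_mX)$ is an equivariant NDR pair [Ma, Appendix]. This has three consequences.

* $(P,P')\langle X\rangle$ is an NDR pair.
* An equivariant map that is a homotopy equivalence on $P$ and on $P'$ induces an equivalence of these pairs. In particular, if $P'\subset P$ is an equivalence, the subspace is a deformation retract.
* If $X$ is equivalent to a CW complex of dimension at most $d\le\infty$, the pair is equivalent to a CW pair of dimension at most $\dim P+md$.

**(T3)** We use three criteria for quasifibrations [DT, Pu].

* *Deformation.* Suppose the base deforms into a subspace, preserving that subspace, and the map is a quasifibration over the subspace. If the deformation lifts to one whose final map is a weak equivalence on each fibre, the map is a quasifibration.
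* *Gluing.* Let $(Q,Q')$ be an NDR pair. Attach the projection $Q\times\Gamma\to Q$ to a quasifibration along $Q'\times\Gamma\to Q'$, by a map that is a weak equivalence on each fibre. The result is a quasifibration.
* *Union.* A map is a quasifibration if it is one over each stage of a closed filtration whose colimit is the base.

### 2.5 Filtrations

For $P=W,V_n,J_n$, define the *reducible part* $P^\flat(m)\subset P(m)$. It consists of the elements with some $z_i\in\partial I$, together with those having a cluster (for $W$) or a degenerate height function (for $V_n$ and $J_n$). For $n\ge2$ put
$$\partial J(n)=\{(a,t): t_{ij}\in\{0,1\}\text{ for some }i\ne j\},\qquad (N,N')=(J(n),\partial J(n))\langle X\rangle .$$

**Lemma 1.**

(a) In each construction of §2.3, stage $m$ is obtained from stage $m-1$ by attaching the pair $(P(m),P^\flat(m))\langle X\rangle$.

(b) Let $X,Y$ be $E_{k,n}$-spaces. Each $f\in\mathcal A_{n-1}(X,Y)$ determines a map $\partial f:N'\to Y$, and
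$$\mathcal A_n(X,Y)=\mathcal A_{n-1}(X,Y)\times_{\mathrm{Map}(N',Y)}\mathrm{Map}(N,Y).$$
In particular, $\mathcal A_n(X,Y)\to\mathcal A_{n-1}(X,Y)$ is a fibration.

*Proof.* Every $\phi$ factors as a surjection followed by an injection, so only these two cases of (R1) and (M1) are needed.

(a) Reduce a labelled configuration in three steps. First delete the points on $\partial I$. Next multiply out each class of the relation $t_{ij}=0$, or of $z_i=z_j$ in the case of $W$. Finally delete the points labelled $*$. By the associativity and unit axioms, (R1) and (R2) do not change the result, up to renaming points.

The attaching region is covered by finitely many closed sets, on each of which one relation continuously lowers the number of points. These maps agree in stage $m-1$, because their values have the same reduced form. Apart from permutations, they give all the new relations.

(b) The conditions in arity $n$ require equivariance, and they prescribe $f$ on finitely many closed sets covering $N'$. These are the sets where a label is $*$, where $v=v'\circ b$ with $\phi$ surjective and not bijective, and where $v=a*u$ for a partition with at least two parts.

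The two operations commute, and the axioms hold in lower arity. Each prescription therefore equals the value obtained as follows: delete the labels $*$, multiply out the classes $t_{ij}=0$, apply $f$ to each block, and multiply the results in $Y$. So the prescriptions glue to a map $\partial f$, which is continuous in $f$. ∎

## 3. The geometric step

**Lemma 2.** Let $P$ be $F(m)$ or a closed semialgebraic subset of $W(m)$. Let $P_0\subset P$ be closed and semialgebraic, and let $n\ge1$. Define:

* $\tilde P$, the preimage of $P$ in $J_n(m)$ or $V_n(m)$;
* $\tilde P'\subset\tilde P$, the subset where $w\in P_0$ or $t$ is degenerate;
* $P'\subset P$, the subset where $w\in P_0$ or $w$ has a cluster of size at most $n$.

Then $\tilde P\to P$ and $\tilde P'\to P'$ are homotopy equivalences.

*Proof.* Fix $w$. The height functions whose balls are clusters of $w$ correspond to the order-preserving functions $h$ from the clusters of $w$ to $[0,1]$. Namely, for $i\neq j$, $t_{ij}$ is the value of $h$ on the smallest cluster containing $i,j$, and is $1$ if there is no such cluster.

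All blocks have size at most $n$ exactly when $h(C)=1$ for $|C|>n$. So the fibre of $\tilde P\to P$ is a convex polytope $H$. It contains the function $h_0$ that is $0$ on clusters of size at most $n$ and $1$ on the others.

Over $w\in P_0$, the fibre of $\tilde P'\to P'$ is $H$. Over $w\in P'\setminus P_0$, it is $\{h\in H:h(C)=0\text{ for some }C\}$, which is star-shaped about $h_0$. Apply (T1). ∎

A stratum of $F(m)$ with $l$ clusters has dimension $k(m-1)-l$, and its height polytope in $J(m)$ has dimension $l$. Hence
$$\dim J(m)=k(m-1). \tag{3}$$

**Proposition 3.** For every $E_{k,n}$-space $X$ and $n\le m\le\infty$, the maps
$$B_nX\xleftarrow{\ p\ }\tilde B_nX\hookrightarrow C_n^mX$$
are homotopy equivalences.

*Proof.* Apply Lemma 2 with $P=W(j)$ and $P_0=\{\text{some }z_i\in\partial I\}$. It gives an equivalence of pairs
$$(V_n(j),V_n^\flat(j))\to(W(j),P').$$
For $j\le n$ we have $P'=W^\flat(j)$. So $p$ is an equivalence by Lemma 1(a), (T2) and induction on $j$.

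Now let $j>n$. A cluster of $a\in F(j)$ of size at most $n$ is proper, so it is a cluster of every $(z,a)\in W(j)$. Consider the projection $W(j)\to F(j)$. Since $\bar a$ is nonconstant,
$$\|(\xi,\lambda)\|_a=\max_i\|\xi+\lambda\bar a_i\|_\infty$$
is a norm on $\mathbb R^{k+1}$. The fibre of $W(j)$ over $a$ is the half $\lambda\ge0$ of its unit ball.

The fibre of $P'$ over $a$ is this whole half-ball if $a$ has a cluster of size at most $n$. Otherwise it is the half $\lambda\ge0$ of the unit sphere. All these fibres are contractible.

By (T1), both $P'$ and $W(j)$ map to $F(j)$ by equivalences. Thus $P'\subset W(j)$ is an equivalence, and so is $V_n^\flat(j)\subset V_n(j)$. By Lemma 1(a) and (T2), $C_n^{j-1}X\subset C_n^jX$ is a cofibration and a homotopy equivalence for every $j>n$. ∎

## 4. Proof of Theorem A

### 4.1 Reduction to arity one

**Proposition 4.** Let $X,Y$ be $E_{k,n}$-spaces with $n<\infty$ and $X$ of CW type. Let $g:B_nY\to Z$ be a pointed map, and let $e:Y\to\Omega^kZ$ be adjoint to $g|_{B_1Y}$. Define
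$$\Phi_n:\mathcal A_n(X,Y)\to\mathrm{Map}_*(\tilde B_nX,Z),\qquad f\mapsto gf_* .$$

(a) If $e$ is a weak equivalence, so is $\Phi_n$.

(b) If $e$ is $r$-connected and $X$ is equivalent to a complex of dimension at most $d$, then $\Phi_n$ is $(r+k-n(k+d))$-connected.

*Proof.* The map $\Phi_1$ is composition with $e$ on $\mathrm{Map}_*(X,Y)$, so both claims hold for $n=1$. Let $n\ge2$.

An element of $V(n)$ outside $V_{n-1}(n)$ has a single block, so $z$ is constant. The elements with $z$ constant form $I\times J(n)$. This set meets $V_{n-1}(n)\cup V_n^\flat(n)$ in $\partial I\times J(n)\cup I\times\partial J(n)$. Therefore
$$\tilde B_nX=C_{n-1}^nX\ \cup_{\,\partial I\times N\,\cup\, I\times N'}\ (I\times N). \tag{4}$$

Formula (2) gives a strictly commutative square whose vertical maps are fibrations:
$$\begin{array}{ccc}
\mathcal A_n(X,Y)&\xrightarrow{\ \Phi_n\ }&\mathrm{Map}_*(\tilde B_nX,Z)\\
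\downarrow&&\downarrow\\
\mathcal A_{n-1}(X,Y)&\xrightarrow{\ \Phi'\ }&\mathrm{Map}_*(C_{n-1}^nX,Z).
\end{array}$$
By Proposition 3, restriction to $\tilde B_{n-1}X$ identifies $\Phi'$ with $\Phi_{n-1}$ up to homotopy equivalence.

Fix $f\in\mathcal A_{n-1}(X,Y)$. The left fibre is the space of extensions of $\partial f:N'\to Y$ over $N$. On $I\times N'$, the map $f_*$ is $(z,\nu)\mapsto[z;\partial f(\nu)]\in B_1Y$. So by (4) the right fibre is the space of extensions of $e\circ\partial f:N'\to\Omega^kZ$ over $N$. By (2), the map between the fibres is composition with $e$.

By (T2), $(N,N')$ is equivalent to a CW pair. In case (a) the map of fibres is therefore a weak equivalence; in particular, one fibre is empty exactly when the other is. In case (b), (3) bounds the dimension of the pair by $n(k+d)-k$. Obstruction theory then shows that the map of fibres is $(r+k-n(k+d))$-connected. Both claims follow by induction. ∎

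### 4.2 Delooping

The next lemma is essentially [Sa, Theorem 6.3]. That theorem is stated for framed algebras, so I include a proof. It follows the scanning method of McDuff [Mc] and Salvatore.

**Lemma 5.** For a grouplike $E_k$-space $Y$, the map $e:Y\to\Omega^kBY$ is a weak equivalence.

*Proof.* For an open set $O\subset\mathbb R^k$, define $L(O)$ like $BY$, but allow positions anywhere in $\mathbb R^k$ and delete points outside $O$. Put
$$O_j=(-1,1)^j\times\mathbb R^{k-j},\qquad O_j'=(-1,1)^{j-1}\times(-1,\infty)\times\mathbb R^{k-j}.$$
Then $L(O_k)=BY$. Scaling positions to $0$ deformation retracts $L(O_0)$ onto $Y$.

Translation from $-\infty$ to $\infty$ in coordinate $j$ defines $\tau_j:L(O_{j-1})\to\Omega L(O_j)$. The composite of these maps, restricted to $Y$, is $e$ up to reparametrization. So it suffices to show that each $\tau_j$ is a weak equivalence.

Consider $\pi:L(O_j')\to L(O_j)$. Translation to $-\infty$ in coordinate $j$ contracts its total space. Each fibre is a copy of the subspace $\Gamma\subset L(O_{j-1})$ where all points have $j$-th coordinate at least $1$. The inclusion of $\Gamma$ is a weak equivalence, since any compact family can be translated into $\Gamma$ by translations preserving $\Gamma$.

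On $\Gamma$, the map $\tau_j$ is the projection of the contraction. It remains to show that $\pi$ is a quasifibration.

Filter the base by the number of points, with stages $L_m$, and assume that $\pi$ is a quasifibration over $L_{m-1}$. Let $K'$ be the union of $L_{m-1}$ and the configurations in $L_m$ having a point outside $\frac12O_j$. Dilation by factors from $1$ to $2$ deforms $K'$ into $L_{m-1}$ and lifts to the total space.

On a fibre, the final map is $\gamma\mapsto\zeta\cup2\gamma$. Here $\zeta$ is a fixed configuration whose $j$-th coordinates lie in $[1,2)$. There are two cases.

* If $j\ge2$, translate $\zeta$ in the first coordinate until it disappears. This shows that the map is homotopic to the identity.
* If $j=1$, then under $\Gamma\simeq Y$ the map is homotopic to a left translation. This is an equivalence because $Y$ is grouplike.

By (T3), $\pi$ is a quasifibration over $K'$.

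Let $K\subset L_m$ consist of the configurations lying in $\frac12\overline{O_j}$. Then $L_m=K\cup K'$, and $(K,K\cap K')$ is an NDR pair by (T2). Moreover $\pi^{-1}K=K\times\Gamma$, since the two regions are a positive distance apart. Gluing and then passing to the union in (T3) finishes the proof. ∎

*Proof of Theorem A.* For finite $n$, apply Proposition 4(a) to the inclusion $B_nY\to BY$, and use Lemma 5 and Proposition 3. For $n=\infty$, both sides are limits of towers of fibrations, and the maps $\Phi_n$ form a levelwise weak equivalence of these towers. ∎

### 4.3 Comparison with Tsutaya's space

For a monoid $G$ and $k=1$, the relations of §2.3 use only the ordered positions and the labels. So $B_nG$ is the usual $n$-th stage of the bar construction. The next proposition therefore shows that Theorem A contains (1).

**Proposition 6.** For monoids $G,G'$, the space $\mathcal A_n(G,G')$ of §2.2 is weakly equivalent to Tsutaya's.

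*Proof.* Increasing the size parameter and rescaling shows that Tsutaya's space is equivalent to its subspace of forms of size one. These are families of maps $[0,1]^{m-1}\times G^m\to G'$.

On the ordered component of $J(m)$, define $q(a,t)=(t_{12},\dots,t_{m-1,m})$. Clusters are intervals, so $t_{il}=\max_{i\le j<l}t_{j,j+1}$ for $i<l$. Thus $q(a,t)$ determines $t$, and $\partial J(m)$ is the preimage of the boundary of the cube.

A fibre of $q$ is the face of the associahedron on which the balls of $t$ are clusters. By (T1), $q$ is an equivalence of pairs onto $([0,1]^{m-1},\partial[0,1]^{m-1})$.

Precomposition with $q$ turns Tsutaya's conditions into (M1) and (M2). In particular, deleting an inner point replaces two adjacent coordinates by their maximum, as in his unit condition. We obtain a map of towers of fibrations. By Lemma 1(b) and (T2), it is an equivalence on each space of extensions. Conclude by induction and passage to the limit. ∎

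## 5. Proof of Theorem B

Here $k=1$, and we list points in order, so that $z_1\le z_2\le\cdots$. Define $D_jX$ and $\tilde D_jX$ like $B_jX$ and $\tilde B_jX$, but apply (R2) only to points at $-1$. Lemma 1(a) and formula (2) apply with this change.

Let $\mathcal E_{j}X\subset D_{j+1}X$ be the union of $D_jX$ and the configurations with $z_{j+1}=1$. Define $\tilde{\mathcal E}_jX$ likewise. Lemma 2 shows, stage by stage, that $\tilde{\mathcal E}_jX\to\mathcal E_jX$ is a homotopy equivalence.

Deleting the points at $1$ gives the projections $\pi$ to $B_jX$ and $\tilde B_jX$. The fibre of $\mathcal E_jX\to B_jX$ is $X$, recorded as the label at $1$. With $\tilde{\mathcal E}_{n-1}X$ as source, (2) makes the square in Theorem B commute strictly.

**Step 1: $\pi:\mathcal E_jY\to B_jY$ is a quasifibration for $j<n$.** This is Stasheff's argument [St]. It is clear for $j=0$. For $j\geq 1$ let
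$$Q=\{w\in W(j+1):z_{j+1}=1\}\times Y^j,$$
and let $Q'$ be the subset where $z_1=-1$, or $w$ has a cluster, or a label is $*$.

Forgetting the last point is a proper surjection $Q\to W(j)\times Y^j$, and it is bijective away from the attaching regions. Hence
$$B_jY=B_{j-1}Y\cup_{Q'}Q,\qquad \mathcal E_jY=\mathcal E_{j-1}Y\cup_{Q'\times Y}(Q\times Y).$$
On each fibre the attaching map is the identity or has the form $y\mapsto a(y_1,\dots,y_l,y)$. The latter is homotopic to a left translation, because associahedra are connected. Apply (T3).

**Step 2: a contractible subspace.** Let $E'\subset\tilde{\mathcal E}_{n-1}X$ be the union of $\tilde D_{n-1}X$ and the configurations in $V_{n-1}(n)$ with $z_n=1$. As in (4),
$$\tilde{\mathcal E}_{n-1}X=E'\cup_{N'}N, \tag{5}$$
where $N$ consists of the configurations with all $n$ points at $1$.

We claim that each inclusion in
$$*=\tilde D_0X\subset\tilde D_1X\subset\dots\subset\tilde D_{n-1}X\subset E'$$
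is a homotopy equivalence. The space $\tilde D_1X$ is the cone on $X$. For the other steps, Lemma 2 and (T2) reduce the claim to showing that the following inclusions are equivalences.

* For $2\le j<n$, the inclusion $\{z_1=-1\text{ or }w\text{ has a cluster}\}\subset W(j)$. Over $a\in F(j)$, the larger space has as fibre the triangle $-1\le z_1\le z_j\le1$. The smaller has the whole triangle, or the union of its sides $z_1=-1$ and $z_1=z_j$.
* Within $\{w\in W(n):z_n=1\}$, the inclusion of $\{z_1=-1\text{ or }w\text{ has a proper cluster}\}$. Over $a\in F(n)$, the larger space has as fibre the interval $-1\le z_1\le1$. The smaller has the whole interval or one endpoint.

All these fibres are contractible, so (T1) proves the claim. Thus $E'$ is contractible.

**Step 3: comparison of fibres.** Replace $\mathcal E_{n-1}Y\to B_{n-1}Y$ by its mapping path fibration $\hat E\to B_{n-1}Y$, with fibre $\hat Y$ over the basepoint. By Step 1, $Y\to\hat Y$ is a weak equivalence.

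Fix $f\in\mathcal A_{n-1}(X,Y)$. The corresponding homotopy fibre on the right of the square is the space $\Lambda$ of pointed lifts of $f_*\pi$ to $\hat E$. Restriction to $E'$ is a fibration from $\Lambda$ to the space of pointed lifts on $E'$. The latter space is contractible by Step 2, so $\Lambda$ is equivalent to any fibre of this restriction.

Formula (2) gives a lift on $E'$ that depends only on $f$ and equals $\partial f$ on $N'$. Since $\pi(N)=*$, (5) identifies the fibre over this lift with the space of extensions of $\partial f$ to a map $N\to\hat Y$.

By Lemma 1(b), the fibre on the left of the square is the space of extensions of $\partial f$ to a map $N\to Y$. The comparison map is composition with $Y\to\hat Y$. It is a weak equivalence by (T2). ∎

## 6. Proof of Theorem C

Part 2 follows from part 1 and Proposition 4(b). For $m=1$, part 1 is Freudenthal's theorem. So let $m\ge2$.

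**Step 1: a model for $\Omega^kB_mY$.** Put $U=U_m^\infty Y$, with filtration $U^j=U_m^jY$, so that $U^1=Y$. The operation $*$ makes $U$ an $E_k$-space. It is path-connected because $Y$ is.

The formula $\eta(u;y)=[u;y]$ defines an element $\eta\in\mathcal A_m(Y,U)$. The induced map $\eta_*:C_m^\infty Y\to BU$ is a homeomorphism, with inverse
$$[w;([u_r;y_r])_r]\mapsto[w*u;(y_r)_r].$$
This formula respects the relations because the two operations are associative and commute. Splitting each $u_r$ into blocks shows that the two maps are mutually inverse.

By Proposition 3, $B_mY\simeq\tilde B_mY\simeq BU$, compatibly with the maps from $\Sigma^kY$. Lemma 5 gives $U\simeq\Omega^kBU$. So $Y\to\Omega^kB_mY$ is weakly equivalent to the inclusion $Y\subset U$.

**Step 2: the homology of $(U,Y)$.** For $j\geq 2$, Lemma 2 gives
$$(J_m(j),J_m^\flat(j))\simeq(F(j),F'),$$
where $F'$ consists of the elements having a cluster of size at most $m$. If $j\le m$, then $F'=F(j)$, so $H_*(U^j,U^{j-1})=0$.

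Let $j>m$. We use a duality count, as Barkan [Ba] does for $(F(j),\partial F(j))$. The group $H_i(F(j),F')$ is the Borel–Moore homology of $F(j)\setminus F'$. This space is a finite union of strata $\prod_C F^\circ(q_C)$, with one factor for each cluster. In each such stratum, a minimal cluster has $q_C\ge m+1$.

The orientable manifold $F^\circ(q)$ has dimension $k(q-1)-1$. Its cohomology is that of the ordered configuration space of $q$ points in $\mathbb R^k$, which is free and vanishes above degree $(k-1)(q-1)$. By Poincaré duality, the Borel–Moore homology of each stratum vanishes below degree
$$\sum_C(q_C-2)\ge m-1.$$
Filtering by the number of clusters gives $H_i(F(j),F')=0$ for $i<m-1$.

Also $H_i(Y^j,T_jY)=0$ for $i<jc$. The Künneth theorem and the spectral sequence of the free $\Sigma_j$-action now give
$$H_i(U^j,U^{j-1})=0\quad\text{for } i<m-1+jc .$$
Since $m-1+(m+1)c=r+1$, we obtain $H_i(U,Y)=0$ for $i\le r$.

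**Step 3: homotopy groups.** Both $Y$ and $U$ are connected H-spaces, and $r\ge3$. So $\pi_1Y\to\pi_1U$ is an isomorphism. This group acts trivially on the absolute homotopy groups, hence nilpotently on the relative ones.

By the relative Hurewicz theorem, the coinvariants of the first nonzero group $\pi_i(U,Y)$ are $H_i(U,Y)$. A nonzero nilpotent module has nonzero coinvariants, so $i>r$. This proves part 1.

**Sharpness.** Take $k=1$ and $X=Y=S^1$, so that $B_mY\simeq\mathbb CP^m$. The two bounds are $2m-1$ and $2(m-n)$.

The first cannot be raised, because $\pi_{2m}\Omega\mathbb CP^m=\mathbb Z$. For the second, Theorem A gives $\mathcal A_n(S^1,S^1)\simeq\mathbb Z$. But at the constant map,
$$\pi_{2(m-n)+1}\mathrm{Map}_*(\mathbb CP^n,\mathbb CP^m)\cong\pi_{2(m-n)+1}\mathrm{Map}_*(\mathbb CP^n,S^{2m+1})\cong\mathbb Z .\qquad∎$$

## 7. Proof of Theorem D

Let $M=\mathrm{Map}(K,BG;f)$, with $f$ pointed, and let $\mathrm{ev}:M\to BG$ be evaluation at the basepoint.

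**Step 1: a vector bundle on $M$ whose $c_2$ is nonzero on a sphere.** Choose a nontrivial homomorphism $SU(2)\to G$ and a faithful representation $\rho:G\to U(l)$. Let $\beta$ be the composite $S^4\subset BSU(2)\to BG$.

The weights $w_i$ of the resulting representation of $SU(2)$ sum to zero and are not all zero. So $c_2(B\rho\circ\beta)=\pm\frac12\sum w_i^2\ne0$.

Consider the exact sequence
$$\pi_4M\to\pi_4BG\xrightarrow{\ \partial\ }\pi_3(\mathrm{Map}_*(K,BG),f).$$
Since $K$ is finite, rationalizing $BG$ rationalizes the last group [HMR, Theorem II.3.11]. The space $BG_{\mathbb Q}$ is a product of Eilenberg–Mac Lane spaces, so it is equivalent to a topological abelian group. Its evaluation fibration therefore has a section through $f$, and its connecting map is zero.

Thus $\partial\beta$ has finite order, and a nonzero multiple of $\beta$ lifts to a map $\alpha:S^4\to M$. The rank $l$ bundle on $M$ classified by $B\rho\circ\mathrm{ev}$ has nonzero $c_2$ on $\alpha$.

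**Step 2: an H-space carries no such bundle.** Suppose $M$ is weakly equivalent to an H-space. Replace $M$ by a CW approximation, which then has a multiplication with a strict unit.

Multiplying from left to right extends $\alpha$ over the James construction $S^4_\infty$; this needs no associativity. We obtain a rank $l$ bundle $\omega$ on $S^4_\infty$ with $c_2(\omega)\ne0$.

We have $H^*(S^4_\infty;\mathbb Q)=\mathbb Q[u]$, where $u$ is an integral generator of degree $4$. Put $u=T^2$ formally, and factor the total Chern class as
$$c(\omega)=\prod_{i=1}^l(1+\lambda_iT),\qquad\lambda_i\in\mathbb C .$$
Let $s_j=\sum_i\lambda_i^{2j}$. The component of the Chern character of $\omega$ in degree $4j$ is $s_ju^j/(2j)!$.

The product map $(S^4)^j\to S^4_\infty$ pulls $u$ back to $u_1+\dots+u_j$, and so pulls $u^j$ back to $j!\,u_1\cdots u_j$. By Bott periodicity, the Chern character is integral on a product of even spheres. Hence
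$$\frac{j!}{(2j)!}\,s_j\in\mathbb Z\qquad\text{for all }j\ge1 .$$

The numbers $s_j$ grow at most exponentially, while $(2j)!/j!\ge j!$. So these integers tend to zero, and $s_j=0$ for all large $j$. The Vandermonde determinant of the distinct nonzero numbers $\lambda_i^2$ then forces every $\lambda_i$ to vanish. This contradicts $c_2(\omega)\ne0$. ∎

## References

* [AF] D. Ayala, J. Francis, *Poincaré/Koszul duality*, arXiv:1409.2478.
* [Ba] S. Barkan, *Arity approximation of ∞-operads*, arXiv:2207.07200.
* [BV] J. M. Boardman, R. M. Vogt, *Homotopy Invariant Algebraic Structures on Topological Spaces*, Lecture Notes in Math. 347, 1973.
* [DT] A. Dold, R. Thom, *Quasifaserungen und unendliche symmetrische Produkte*, Ann. of Math. 67 (1958).
* [Du] J. Ducoulombier, *Delooping derived mapping spaces of bimodules over an operad*, J. Homotopy Relat. Struct. 14 (2019).
* [HKT] S. Hasui, D. Kishimoto, M. Tsutaya, *Higher homotopy commutativity in localized Lie groups and gauge groups*, arXiv:1612.08816.
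* [HMR] P. Hilton, G. Mislin, J. Roitberg, *Localization of Nilpotent Groups and Spaces*, North-Holland, 1975.
* [IM] N. Iwase, M. Mimura, *Higher homotopy associativity*, Lecture Notes in Math. 1370 (1989), 193–220.
* [LV] P. Lambrechts, I. Volić, *Formality of the little N-disks operad*, Mem. Amer. Math. Soc. 230 (2014).
* [Ma] J. P. May, *The Geometry of Iterated Loop Spaces*, Lecture Notes in Math. 271, 1972.
* [Mc] D. McDuff, *Configuration spaces of positive and negative particles*, Topology 14 (1975).
* [Pu] V. Puppe, *A remark on "homotopy fibrations"*, Manuscripta Math. 12 (1974).
* [Sa] P. Salvatore, *Configuration spaces with summable labels*, arXiv:math/9907073.
* [Sm] S. Smale, *A Vietoris mapping theorem for homotopy*, Proc. Amer. Math. Soc. 8 (1957).
* [St] J. D. Stasheff, *Homotopy associativity of H-spaces I, II*, Trans. Amer. Math. Soc. 108 (1963), 275–312.
* [T1] M. Tsutaya, *Mapping spaces from projective spaces*, arXiv:1408.2010.
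* [T2] M. Tsutaya, *Higher homotopy normalities in topological groups*, arXiv:2111.15096.
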